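\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\pb}{\preccurlyeq}

\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Theo}[Lemma]{Theorem}

\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\PSL}{PSL}

\title{\bf A quantitative conjugacy theorem for solvable subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a set of primes and let $H$, $K$ be solvable $\pi$-subgroups of a finite group $G$. We prove that
$|H:H\cap K^g|\le(2^b|G:H|_\pi|G:K|_\pi)^c$ for some $g\in G$. Here $c$ is an absolute constant and $b$ is the
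number of composition factors of $G$ that have nonconjugate solvable $\pi$-Hall subgroups. The group $G$ need not
have a $\pi$-Hall subgroup. In particular, Gross's conjugacy theorem for Hall subgroups of odd order extends, with a
polynomial error term, to all subgroups of odd order.
\end{abstract}

\section*{Introduction}

Throughout, $\pi$ is a nonempty set of primes, $n_\pi$ is the $\pi$-part of an integer $n$, and $\pi(G)$ is the set of
primes dividing the order of a finite group $G$. We call $|G:H|_\pi$ the {\it $\pi$-index} of a subgroup $H$. Thus a
{\it $\pi$-Hall subgroup} is a $\pi$-subgroup of $\pi$-index $1$. Following P.~Hall \cite{Hall}, one writes
$G\in C_\pi$ if such subgroups exist and form one conjugacy class.

Solvable groups lie in $C_\pi$ by Hall's theorem. For arbitrary groups, Gross \cite{Gr2} proved that any two
$\pi$-Hall subgroups are conjugate if $2\notin\pi$. Revin and Vdovin \cite{RV1} showed that a simple group has at most
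nine classes of $\pi$-Hall subgroups. From their results they derived a criterion for $C_\pi$ in terms of a normal series
\cite{VR1}: if $G\in C_\pi$ and $N\unlhd G$, then $\pi$-Hall subgroups $H$, $K$ with $HN=KN$ are conjugate under $N$.
Later they proved that $C_\pi$ passes to all overgroups of a $\pi$-Hall subgroup \cite{VR2}, and they obtained a Frattini
argument for Hall subgroups \cite{RV2}. The existence of solvable Hall subgroups is treated in \cite{BK}. All of these
results depend on the classification of finite simple groups, which we indicate by (mod CFSG).

These theorems say nothing once the $\pi$-index exceeds $1$, and a nonsolvable group often has no $\pi$-subgroup of
$\pi$-index $1$. In a solvable group much more is true. Any two $\pi$-subgroups $H$, $K$ have conjugates in a common
Hall subgroup, so $|H:H\cap K^g|\le|G:K|_\pi$ for some $g$. We show that an inequality of this kind holds in every
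finite group. Denote by $b(G)$ the number of composition factors of $G$, counted with multiplicity, that have two
nonconjugate solvable $\pi$-Hall subgroups.

\begin{Theo}\label{main} {\em (mod CFSG)}
There is an absolute constant $c$ with the following property. If $H$ and $K$ are solvable $\pi$-subgroups of a finite
group $G$, then for some $g\in G$
$$|H:H\cap K^g|\le\bigl(2^{b(G)}\,|G:H|_\pi\,|G:K|_\pi\bigr)^c.$$
More generally, if $N\unlhd G$ and $HN=KN$, then for some $g\in N$
$$|H:H\cap K^g|\le\bigl(2^{b(N)}\,|N:H\cap N|_\pi\,|N:K\cap N|_\pi\bigr)^c.$$
\end{Theo}

The exponent depends neither on $\pi$ nor on the ranks of the composition factors. We do not compute its value.

\begin{Cor}\label{odd} {\em (mod CFSG)}
Let $H$ and $K$ be subgroups of odd order of a finite group $G$, and put $\pi=\pi(H)\cup\pi(K)$. Then
$|H:H\cap K^g|\le(|G:H|_\pi|G:K|_\pi)^c$ for some $g\in\langle H,K\rangle$.
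\end{Cor}

The case in which both $\pi$-indices equal $1$ is Gross's theorem, which we use in the proof. If $2\in\pi$, solvable
Hall subgroups may fail to be conjugate, but the failure is bounded for each composition factor.

\begin{Cor}\label{hall} {\em (mod CFSG)}
There is an absolute constant $C$ such that any two solvable $\pi$-Hall subgroups $H$, $K$ of a finite group $G$ satisfy
$|H:H\cap K^g|\le C^{b(G)}$ for some $g\in G$. If $G$ is simple, this index is at most $C$.
\end{Cor}

The method also gives an existence theorem and a Frattini argument. Let $\delta(G)$ be the least $\pi$-index of a
solvable $\pi$-subgroup of $G$, and let $\Delta(G)$ be the product of the numbers $\delta(S)$ over the composition
factors $S$ of $G$.

\begin{Theo}\label{exist} {\em (mod CFSG)}
There is an absolute constant $c$ such that every normal subgroup $N$ of a finite group $G$ has a solvable
$\pi$-subgroup $K$ with
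$$G=N\,N_G(K)\qquad\text{and}\qquad|N:K|_\pi\le\bigl(2^{b(N)}\Delta(N)\bigr)^c.$$
In particular, $\Delta(G)\le\delta(G)\le(2^{b(G)}\Delta(G))^c$.
\end{Theo}

{\scshape Examples.} Apart from the value of $c$, the form of Theorem~\ref{main} cannot be improved.

(1) Two complementary subgroups of equal order in an elementary abelian group show that a fixed power of the
$\pi$-indices is needed.

(2) The factor $2^{b(G)}$ is needed. Let $G=\PSL_3(2)^n$ and $\pi=\{2,3\}$. Let $H$ and $K$ be products of point stabilizers and of line
stabilizers, respectively. Both are Hall subgroups, and $|H:H\cap K^g|\ge3^n$ for all $g$.

(3) The index of $H$ is needed. Let $G=\Alt(5)^n$, $\pi=\{2,3\}$, $K=\Alt(4)^n$ and $H=\Sym(3)^n$. Then $b(G)=0$ and
$|G:K|_\pi=1$, but $|H:H\cap K^g|\ge2^n$.

(4) Solvability is needed. If $3\nmid q-1$, a point stabilizer $H$ and a line stabilizer $K$ in $\PSL_3(q)$ are Hall
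subgroups of the same order, and $|H:H\cap K^g|\ge q+1$.

\medskip
The reduction to almost simple groups in Section~1 uses groups of induced automorphisms, as in \cite{Gr1,VR1}.
Sections~2 and~3 treat the almost simple groups. The lists of Hall subgroups of simple groups are not used there.
Section~4 completes the proofs.

\section{Notation and preliminary results}

All groups are finite, except for algebraic groups. The letters $c$ and $C$, and the symbol $O(\cdot)$, refer to
absolute constants that may change from line to line. We write $x\pb y$ if $x\le(2y)^c$. This relation is transitive
and is compatible with products of boundedly many factors. If $y\ge2$, then $x\pb y$ means $x\le y^c$.

A {\it supplement} to $N\unlhd G$ is a subgroup $M$ with $G=MN$. The Fitting subgroup of $Y$ is $F(Y)$. The numbers
$|H:H\cap K^g|$ are the lengths of the orbits of $H$ on the coset space $G/K$.

The first lemma is standard, and we use part (1) without comment.

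\begin{Lemma}\label{basic}
{\rm(1)} Let $Y\le G_1\le G$. Then $|G_1^\varphi:Y^\varphi|$ divides $|G:Y|$ for every homomorphism $\varphi$ of $G_1$.
If $Y$ normalizes $L\le G$, then $|L:Y\cap L|$ divides $|G:Y|$.

{\rm(2)} A minimal supplement $M$ to $N$ in $G$ satisfies $M\cap N\le\Phi(M)$. Hence $M$ is solvable, or a $\pi$-group,
if $G/N$ is.

{\rm(3) \cite{Dix}} A solvable subgroup of $\Sym(n)$ has order at most $24^{(n-1)/3}$.

{\rm(4) \cite{Pal,Wolf}} A solvable group $Y$ has order at most $|F(Y)|^4$. In particular, a primitive solvable group
of degree $n$ has order at most $n^4$.
\end{Lemma}

\begin{Lemma}\label{coprime}
Let a solvable group $X$ act on a group $N$.

{\rm(1)} If $X$ acts compatibly on a transitive $N$-set, then it has an orbit of length at most $|X|_{\pi(N)}$ on that set.

{\rm(2)} $X$ has an orbit of length at most $|X|_{\pi(N)\setminus\{r\}}$ on the Sylow $r$-subgroups of $N$.
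\end{Lemma}

\begin{proof}
A $\pi(N)'$-Hall subgroup of $X$ fixes a point by Glauberman's lemma \cite[3.24]{Is}. This gives (1). Put
$\sigma=\pi(N)'\cup\{r\}$. Then $N$ has a nilpotent $\sigma$-Hall subgroup and $X$ is solvable. By
\cite[Theorem~D5]{Hall}, every $\sigma$-subgroup of $N\rtimes X$ lies in a $\sigma$-Hall subgroup. So a $\sigma$-Hall
subgroup of $X$ normalizes a Sylow $r$-subgroup of $N$.
\end{proof}

Let $q=p^f$ with $p$ prime. By the lifting-the-exponent formula,
\begin{equation}\label{lte}
f_t\le(q^i\pm1)_t\ \text{ for odd primes }t\mid q^i\pm1,\qquad 2f_2\le(q^2-1)_2\ \text{ for odd }q.
\end{equation}

\begin{Lemma}\label{aut} {\em (mod CFSG)}
If $S$ is a nonabelian simple group and $t\in\pi(S)$, then $|\Aut S|_t\le|S|_t^5$.
\end{Lemma}

\begin{proof}
For alternating and sporadic groups, $|\Out S|$ divides $4$. Let $S$ be of Lie type over a field of order $p^f$. Then
$|\Out S|$ divides $6fz$, where the order $z$ of the group of outer diagonal automorphisms divides $|S|$. Clearly
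$f_p\le|S|_p$. For $t\ne p$, the order formulas and \eqref{lte} give $f_t\le z_t|S|_t$.
\end{proof}

\begin{Lemma}\label{reduction}
Let $e\ge0$, and let a number $\lambda(S)\ge1$ be given for each nonabelian simple group $S$. Assume the following.
Whenever $S\le A\le\Aut S$ and $A=XS=X'S$ with solvable $\pi$-subgroups $X$ and $X'$, the group $X$ has an orbit on
$A/X'$ of length at most $\lambda(S)(|A:X|_\pi|A:X'|_\pi)^e$.

Let $G=HN=KN$, where $N\unlhd G$ and $H$, $K$ are solvable $\pi$-subgroups. Then $H$ has an orbit on $G/K$ of length at
most $\lambda(N)(|G:H|_\pi|G:K|_\pi)^{e+1}$, where $\lambda(N)$ is the product of the $\lambda(S)$ over the nonabelian
composition factors of $N$.
\end{Lemma}

\begin{proof}
We use induction on $|N|$. Suppose that $1<L<N$ and $L\unlhd G$. Apply the statement to $G/L$. After conjugating $K$, the
subgroup $D=HL\cap KL$ satisfies
$$|H:H\cap D|=|HL:D|\le\lambda(N/L)(|G:HL|_\pi|G:KL|_\pi)^{e+1}.$$
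Both $H\cap D$ and $K\cap D$ supplement $L$ in $D$, with indices $|HL:H|$ and $|KL:K|$. Apply the statement to $D$ and
$L$, and multiply the two bounds.

So let $N$ be a minimal normal subgroup. If $N$ is an abelian $\pi$-group, then $|G:K|=|G:K|_\pi$. If it is an abelian
$\pi'$-group, then $H$ and $K$ are conjugate. It remains to consider $N=S^n$ with $S$ nonabelian simple. Let $A$, $X$
and $X'$ be the groups induced on the first factor by its normalizers in $G$, $H$ and $K$. Then $A=XS=X'S$. Since $H$
permutes the factors transitively, $|A:X|_\pi^n\le|N:H\cap N|_\pi=|G:H|_\pi$. The same holds for $X'$ and $K$.

Identify the factors by means of elements of $K$. This gives a homomorphism $G\to A\wr\Sym(n)$ that maps $K$ into
$X'\wr\Sym(n)$. Hence $G$ acts on $(A/X')^n$, and $N$ is transitive. One point has as its stabilizer the $\pi$-group
$K(X'\cap S)^n$. So there is a map of $G$-sets $G/K\to(A/X')^n$ whose fibres have size at most $|G:K|_\pi$.

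Let $\mathcal O$ be a shortest orbit of $X$ on the first copy of $A/X'$. Its translates under $H$ give exactly one subset
of each copy, and the product of these subsets is $H$-invariant. Thus $H$ has an orbit on $G/K$ of length at most
$|\mathcal O|^n|G:K|_\pi$, as required.
\end{proof}

\begin{Lemma}\label{crude} {\em (mod CFSG)}
Let a solvable $\pi$-group $X$ act on a group $N$ and compatibly on a transitive $N$-set. Then $X$ has an orbit of
length at most $|N|_\pi^7$ on that set.
\end{Lemma}

\begin{proof}
By Lemma~\ref{basic}(2), a point stabilizer in $N\rtimes X$ contains a solvable $\pi$-subgroup $K$ that supplements $N$.
By Lemmas~\ref{coprime}(1) and~\ref{aut}, the hypothesis of Lemma~\ref{reduction} holds with $e=0$ and
$\lambda(S)=|S|_\pi^5$. Apply that lemma to $X$ and $K$.
\end{proof}

\begin{Lemma}\label{sym}
Let $Y$ be a solvable $\pi$-subgroup of $\pi$-index $d$ in $\Sym(n)$, and let $r=\min\pi$.

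{\rm(1)} If $2,3\in\pi$, then $2^n\pb d$.

{\rm(2)} $|Y|_{r'}\pb d$. Hence $Y$ has an orbit of length $\pb d$ on the Sylow $r$-subgroups of $\Sym(n)$.

{\rm(3)} A Sylow $r$-subgroup of $\Sym(n)$ has $\pi$-index $1$ in its normalizer.
\end{Lemma}

\begin{proof}
We have $(n!)_{\{2,3\}}\ge(2\sqrt3)^n/(n+1)^2$ and $2\sqrt3>24^{1/3}$. So Lemma~\ref{basic}(3) gives (1), and also (2) when
$2,3\in\pi$.

If $\{2,3\}\not\subseteq\pi$, we show that $|Y|_{r'}\le|\Sym(n):Y|_r^c$. This inequality passes, with the same $c$, to
direct products, wreath products and subgroups. So we may assume that $Y$ is primitive and is not an $r$-group. Then
$n>r$ and $|Y|\le n^4$.

We claim that $Y$ contains no $r$-cycle. For $r=2$, such a cycle would force $Y=\Sym(n)$ and $3\in\pi$. For odd $r$, the
group $Y$ is affine of odd degree, so every nonempty set of fixed points has odd size, whereas $n-r$ is even. Hence the
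$r$-index of $Y$ is at least $r$. It is also at least $r^{\lfloor n/r\rfloor}/n^4$, which exceeds $n$ when $n/r$ exceeds
an absolute constant. In both cases $n$ is bounded by a fixed power of the $r$-index. This proves (2).

Finally, the normalizer modulo the Sylow subgroup is $\prod_i(\mathbb Z_{r-1})^i\wr\Sym(a_i)$, where the $a_i<r$ are the
digits of $n$ in base $r$. Its order has only prime divisors less than $r$.
\end{proof}

\section{Solvable subgroups of almost simple groups}

This section and the next prove the following statement.

\begin{Theo}\label{simple} {\em (mod CFSG)}
Let $S$ be a nonabelian simple group. Let $X_1$, $X_2$ be solvable $\pi$-subgroups of $\Aut S$ with
$|S:X_i\cap S|_\pi\le d$. Then $S$ has a solvable supplement $M$ in $\Aut S$ such that each $X_i$ has an orbit of length
$\pb d$ on $(\Aut S)/M$.
\end{Theo}

Call a supplement to $S$ in $\Aut S$ {\it close} if it has this orbit property.

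\begin{Lemma}\label{close}
To prove Theorem~\ref{simple} it is enough to find a close supplement $M_1$ with a solvable normal subgroup $R$ such
that $|M_1\cap S:R\cap S|_\pi\pb d$.
\end{Lemma}

\begin{proof}
Let $M/R$ be a minimal supplement to $N=(M_1\cap S)R/R$ in $M_1/R$. Since $\Out S$ is solvable, so is $M$. After
conjugation, $|X_i:X_i\cap M_1|\pb d$. Now apply Lemma~\ref{crude} to the action of $X_i\cap M_1$ on $N$ and on $M_1/M$.
\end{proof}

With $M_1=\Aut S$ and $R=1$, the lemma disposes of any finite set of simple groups. If $S=\Alt(n)$ and $n>6$, let $R$ be
a Sylow $r$-subgroup of $\Sym(n)$ for $r=\min\pi$, let $M_1$ be its normalizer, and use Lemma~\ref{sym}. From now on $S$ is a
group of Lie type in characteristic $p$, and we may exclude finitely many such groups. For their basic structure and
their automorphisms see \cite{GLS}.

We use twice the theorem of Springer and Steinberg \cite[II.5.16]{SS}. Let $\mathbf G$ be a connected reductive group with a
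Steinberg endomorphism $\phi$. Then every nilpotent $p'$-subgroup of $\mathbf G^\phi$ normalizes a $\phi$-stable maximal torus.

\begin{Lemma}\label{defining}
Theorem~\ref{simple} holds if $p\in\pi$.
\end{Lemma}

\begin{proof}
We show that the normalizer of a Borel subgroup is close. Let $X=X_i$ and $Y=X\cap S$. Let $P$ be a minimal
$X$-invariant parabolic subgroup, possibly $S$, and put $U=O_p(P)$. Then $Y\le P$. By the Bruhat decomposition, $P$
contains at most $|P/U|_p^2$ Borel subgroups. So it is enough to prove that $|P/U|_p\pb d$.

Modulo its centre, which is a $p'$-group, $O^{p'}(P/U)$ is a direct product of groups $K_j$ of Lie type in
characteristic $p$, and $X$ permutes them. Let $Y_j$ be the projection of $YU/U\cap O^{p'}(P/U)$ to $K_j$. Then
\begin{equation}\label{pindex}
\prod_j|K_j:Y_j|_p\le d.
\end{equation}
Moreover, $O_p(Y_j)=1$ for all $j$. Otherwise $\prod O_p(Y_j)$ lifts to an $X$-invariant $p$-subgroup $Q>U$. By the
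Borel--Tits theorem \cite[\S3.1]{GLS}, iteration of $Q\mapsto O_p(N_S(Q))$ leads to the unipotent radical of an
$X$-invariant parabolic subgroup. This radical properly contains $U$, contrary to the minimality of $P$.

$(1)$ {\sl $|K_j|_p\pb|K_j:Y_j|_p$.}

Let $K_j$ have absolute rank $\ell$ and field parameter $q$. First let $\ell$ be large. The nilpotent $p'$-group $F(Y_j)$
normalizes a $\phi$-stable maximal torus, and the Weyl group embeds in $\Sym(2\ell)$. By Lemma~\ref{basic}(3),(4), we get
$|Y_j|\le(9(q+1))^{4\ell}\le|K_j|_p^{1/2}$, because $|K_j|_p\ge q^{\ell^2/2}$. If $\ell$ is bounded, then $Y_j$ is a
solvable linear group of bounded degree in characteristic $p$. By Mal'cev's theorem \cite[3.6]{Weh}, it has a
triangularizable normal subgroup of bounded index. This is a $p'$-group since $O_p(Y_j)=1$. So $|Y_j|_p$ is bounded.

$(2)$ {\sl If $|K_j:Y_j|_p=1$, then $Y_j=K_j$.}

We may assume that $Y_j$ contains all positive root subgroups $U_\alpha$. Let $\Pi$ be the set of simple roots $\alpha$ with
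$U_{-\alpha}\le Y_j$. If $unu'\in Y_j$ is written in Bruhat form, then $n\in Y_j$. If the image $w$ of $n$ in the Weyl
group is nontrivial, there is a simple root $\alpha$ with $w\alpha<0$. Then $\alpha\in\Pi$, and $Y_j$ contains a
representative of the shorter element $ws_\alpha$. By induction, $Y_j$ lies in the parabolic subgroup defined by $\Pi$.
It also contains the unipotent radical of that subgroup. As $O_p(Y_j)=1$, every simple root lies in $\Pi$, and $Y_j=K_j$.

$(3)$ {\sl The number $s$ of indices $j$ with $Y_j=K_j$ satisfies $2^s\pb d$.}

These $K_j$ are solvable. If $s$ is large, then $S$ is a classical group over a field of order $p\in\{2,3\}$, and
$2,3\in\pi$. All but at most two of these $K_j$ come from factors $\GL_2(p)$ of a Levi complement $L$. So $N_S(L)/L$
involves $\Alt(s-2)$. If $\{p,r\}=\{2,3\}$, then $d\ge|S:P|_r=|S:L|_r\ge|\Alt(s-2)|_r$, and (3) follows.

By (1), (2) and \eqref{pindex}, we have $|P/U|_p\le(2^sd)^c$. Now apply (3).
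\end{proof}

\begin{Lemma}\label{bounded}
Theorem~\ref{simple} holds if $p\notin\pi$ and the rank of $S$ is bounded by an absolute constant.
\end{Lemma}

\begin{proof}
Write $S=O^{p'}(\mathbf G^\phi)$ with $\mathbf G$ simple of adjoint type. We use the following facts from \cite[\S3]{BM}; see also
\cite{EM}. One has $|\mathbf G^\phi|_{p'}=\prod\Phi(q)^{a(\Phi)}$, where $\Phi$ runs over cyclotomic polynomials. For Suzuki and Ree
groups one takes their analogues over $\mathbb Z[\sqrt p]$. Every $\phi$-stable torus $\mathbf T$ has an order polynomial
$\prod\Phi^{a_{\mathbf T}(\Phi)}$ with $a_{\mathbf T}(\Phi)\le a(\Phi)$, and it has a unique $\phi$-stable subtorus with order polynomial
$\Phi^{a_{\mathbf T}(\Phi)}$. The tori with order polynomial $\Phi^{a(\Phi)}$, called Sylow $\Phi$-tori, are conjugate under
$\mathbf G^\phi$. The same holds in centralizers of $\phi$-stable tori. The group $\Aut S$ permutes the $\phi$-stable tori and
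preserves their order polynomials.

The group $Y_i=X_i\cap S$ is a linear $p'$-group of bounded degree. By Jordan's theorem and the Chermak--Delgado theorem
\cite[1.41]{Is}, it has a characteristic abelian subgroup of bounded index. That subgroup has bounded rank and
normalizes a maximal torus. Let $A_i$ consist of its $|W|$-th powers, where $W$ is the Weyl group. Then $A_i$ has bounded
index in $Y_i$ and lies in a torus. Hence $A_i$ is central in the reductive subgroup $C_{\mathbf G}(A_i)^\circ$ of maximal
rank. The centre of this subgroup has boundedly many components. So its identity component $\mathbf T_i$ is an
$X_i$-invariant $\phi$-stable torus with
$$\prod_\Phi\Phi(q)_\pi^{\,a(\Phi)-a_{\mathbf T_i}(\Phi)}=|\mathbf G^\phi:\mathbf T_i^\phi|_\pi\le Cd.$$

Let $\mathcal E$ be the set of those $\Phi$ with $\Phi(q)_\pi>Cd$. For each $\Phi\in\mathcal E$, the torus $\mathbf T_i$ contains a unique
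Sylow $\Phi$-torus of $\mathbf G$. Let $\mathbf Z_i$ be the product of these tori. It is $X_i$-invariant.

All products of commuting Sylow $\Phi$-tori, one for each $\Phi\in\mathcal E$, are conjugate under $\mathbf G^\phi$. Indeed, we
can match one factor at a time and pass to its centralizer. They are even conjugate under $S$, because
$\mathbf G^\phi=S\mathbf T^\phi$ for every $\phi$-stable maximal torus $\mathbf T$. So the stabilizer $M_1$ of $\mathbf Z_1$ in
$\Aut S$ is a supplement that contains conjugates of $X_1$ and $X_2$. The abelian normal subgroup
$R=\mathbf Z_1^\phi\cap S$ of $M_1$ satisfies
$|S:R|_\pi\le\prod_{\Phi\notin\mathcal E}\Phi(q)_\pi^{a(\Phi)}\pb d$. Apply Lemma~\ref{close}.
\end{proof}

\section{Classical groups of large dimension}

Now let $p\notin\pi$, and let $S$ be a classical group over $\mathbb F_q$, where $q=p^f$. Its natural module $V$ has large
dimension $n$. It is defined over $\mathbb F_{q^2}$ in the unitary case, and $q$ is odd if $V$ is orthogonal of odd dimension.

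Let $I=I(V)$ be the full isometry group, $\Omega$ its derived subgroup, and $\Gamma$ the group of semilinear similarities.
In the linear case $I=\GL(V)$, and orthogonal sums are just direct sums. Let $\Gamma^*$ be $\Gamma$, extended in the
linear case by the inverse-transpose map. Then $\Aut S$ is $\Gamma^*$ modulo scalars; see \cite[Chapter~2]{KL}. Put $\nu=1$
in the linear and unitary cases, and $\nu=2$ otherwise. The {\it size} of a nondegenerate subspace $U$ is
$\lfloor\dim U/\nu\rfloor$. A {\it type} is a pair $(k,\eta)$ with $k\ge1$. Here $\eta=1$ in the linear case,
$\eta=(-1)^k$ in the unitary case, and $\eta=\pm1$ otherwise.

Let $A$ be an abelian $p'$-subgroup of $I$. Combine each homogeneous component of $V$ with its dual under the form, if there is a form. This
writes $V$ as an orthogonal sum of {\it components} $V_i$, and $C_I(A)=\prod L_i$ with $L_i\le I(V_i)$. Call $V_i$
{\it real} if $A$ acts trivially on it, or if $\nu=2$ and $A$ acts on it by $\pm1$. In that case $L_i=I(V_i)$, and we put
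$m_i=\dim V_i$.

Every other component is called a {\it block}. A block has a type $(k_i,\eta_i)$ and size $m_ik_i$. Its group $L_i$ is
$\GL_{m_i}(q^{k_i})$ if $\eta_i=1$, and $\GU_{m_i}(q^{k_i})$ if $\eta_i=-1$. The isometries of $V_i$ that normalize the
restriction of $A$ induce on it a group of order dividing $\nu k_i$. A block is {\it simple} if $m_i=1$, so that $L_i$
is cyclic of order $q^{k_i}-\eta_i$. Let $V_{\rm re}$ be the sum of the real components, and put
$$J(A)=|I(V_{\rm re})|_\pi\prod_{\text{nonsimple blocks}}|L_i|_\pi.$$

\begin{Lemma}\label{structure}
Let $X$ be a maximal solvable $\pi$-subgroup of $\Gamma$, and let $d=|I:X\cap I|_\pi$. Then a subgroup $X_0$ of index
$\pb d$ in $X$ normalizes an abelian $\pi$-subgroup $A\le I$ with $J(A)\pb d$. If $\nu=1$, we may take $X_0=X$, with
$O_\pi(L_i)\le X$ for every simple block.
\end{Lemma}

\begin{proof}
Let $A$ be maximal among the abelian normal subgroups of $X$ that lie in $I$. Let $H_i$ be the group induced on a
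component $V_i$ by its stabilizer in $X$, and put $C_i=H_i\cap L_i$. Regard $L_i$ as a classical group of degree $m_i$,
and let $Z_i$ be the group of its scalar $\pi$-elements.

The groups $\prod C_i$ and $\prod Z_i$ are normalized by $X$, so they lie in $X$. Hence $A=\prod Z_i$, and
\begin{equation}\label{lindex}
\prod|L_i:C_i|_\pi\le d.
\end{equation}
By the choice of $A$, every $H_i$-invariant abelian subgroup of $C_i$ lies in $Z_i$.

Fix $i$, and write $m=m_i$ and $F=F(C_i)$. Then $F$ has class at most $2$ and cyclic centre $Z_i$. Commutation is a
nondegenerate form on $F/Z_i$, so $|F:Z_i|=h^2$ with $h\mid m$. The group $C_i/F$ acts faithfully on $F/Z_i$. Therefore
\begin{equation}\label{small}
|C_i:Z_i|\le\exp(O(\log^2m)).
\end{equation}
A noncentral element $x\in F$ is conjugate to $\zeta x$ for some $1\ne\zeta\in Z_i$. So its eigenspaces over the algebraic
closure have dimension at most $m/\min\pi$.

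$(1)$ {\sl If $m\ge2$, then $|L_i|_\pi\pb|L_i:C_i|_\pi$.}

If $Z_i=1$, then $C_i=1$. Otherwise $|L_i|_\pi\ge|Z_i|^m\ge2^m$, and \eqref{small} gives $|C_i|\le C|L_i|_\pi^{2/3}$.

$(2)$ {\sl If $\{2,3\}\not\subseteq\pi$, $m\ge2$ and $Z_i\ne1$, then $|L_i:C_i|_\pi>1$.}

Suppose that $C_i$ is a $\pi$-Hall subgroup of $L_i$. First let $2\notin\pi$. Then $L_i$ is linear or unitary, and $C_i$
contains a pseudoreflection $y$ whose order is a prime divisor of $|Z_i|$. The bound on eigenspaces shows that $y\notin F$.
So $m\ge h\ge3$, and $[y,x]\ne1$ for some $x\in F$. This commutator lies in $F$ and fixes a subspace of dimension $m-2$ pointwise.
Hence $m-2\le m/3$, and $m=h=3$. Now $C_i/F$ is a subgroup of odd order in $\GL_2(3)$. Thus $C_i/Z_i$ is a $3$-group and
$C_i=F$, a contradiction.

Next let $2\in\pi$ and $3\notin\pi$. Put $\epsilon=2$ if $L_i$ is symplectic, and $\epsilon=1$ otherwise. Then $C_i$
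contains an involution whose $(-1)$-eigenspace has dimension $\epsilon$. The same commutator argument gives
$m\le4\epsilon$. The Sylow $2$-subgroups of $L_i$ are not scalar, so $h\in\{2,4,8\}$.

The group $F/Z_i$ has no nontrivial $H_i$-invariant isotropic subgroup. Hence it is elementary abelian, and $H_i$
induces on it a nontrivial solvable $3'$-subgroup $\overline H$ of $\Sp_6(2)$ with $O_2(\overline H)=1$. Then
$F(\overline H)$ has order $5$ or $7$. Consequently $h\ge4$ and $|L_i:Z_i|_2=|C_i:Z_i|_2\le4h^2$. This excludes $\Sp_8$,
where $|L_i:Z_i|_2\ge2^{14}$. It also excludes $\GL_4$ and $\GU_4$, where $|L_i:Z_i|_2\ge2^8$.

In the remaining cases $m=4$, and $F$ is extraspecial of order $32$ with an automorphism of order $5$. Its faithful irreducible
representation is symplectic, so $L_i=\Sp_4(q)$. Comparison of $2$-parts gives $q\equiv\pm3\pmod8$ and $|C_i:F|=20$. But
for these $q$ we have $N_{L_i}(F)/F\simeq\Alt(5)$ by \cite[\S4.6]{KL}, a contradiction.

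$(3)$ {\sl The number $s$ of components with $m_i\ge2$ satisfies $2^s\pb d$.}

At most one component has $Z_i=1$. So if $\{2,3\}\not\subseteq\pi$, the claim follows from (2) and \eqref{lindex}.

Let $2,3\in\pi$, and put $w=\dim V_i$. By \eqref{small},
$$|H_i\cap I(V_i)|_2\le(q^2-1)_2\exp(O(\log^2w)),\qquad\text{while}\qquad|I(V_i)|_2\ge\bigl((q^2-1)_2/2\bigr)^{w/2-2}.$$
Thus $H_i\cap I(V_i)$ has even index in $I(V_i)$ once $w$ exceeds an absolute constant. The product of the $\pi$-indices
of these subgroups is at most $d$. So there are at most $\log_2d$ such components. The other components fall into
boundedly many isometry classes. On each class, $X\cap I$ induces a solvable group of $\pi$-index at most $d$ in the
symmetric group. Now (3) follows from Lemma~\ref{sym}(1).

By (1), (3) and \eqref{lindex}, we have $\prod_{m_i\ge2}|L_i|_\pi\pb d$.

It remains to deal with real components of dimension $1$. Unless $V$ is orthogonal and $2\in\pi$, there is at most one,
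its group $L_i$ is a $\pi'$-group, and we take $X_0=X$. Otherwise these lines form at most two isometry classes. By
Lemma~\ref{sym}(2), a subgroup $X_0$ of index $\pb d$ preserves each class and induces a $2$-group on it. So $X_0$ preserves
a pairing of all but at most one of the lines in each class. The plane spanned by a pair has a unique cyclic group of
isometries of order $4$. Replace $A$ by the product of these cyclic groups and of the $Z_i$ belonging to the components that
are not real lines. The planes become simple blocks, and $X_0$ normalizes the new group $A$.

In both cases Lemma~\ref{basic}(3) shows that $X_0\cap I$ induces on $V_{\rm re}$ a group of order at most
$4\cdot3^s\prod_{m_i\ge2}|L_i|_\pi\pb d$. This group has $\pi$-index $\pb d$ in $I(V_{\rm re})$. So $|I(V_{\rm re})|_\pi\pb d$, and
$J(A)\pb d$.
\end{proof}

Let $t\ne p$ be a prime, and let $v$ be the $t$-adic valuation. Put $t^*=t$ for odd $t$, and $2^*=4$. The {\it type of}
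$t$ is the type $(k,\eta)$ with least $k$ such that $t^*\mid q^k-\eta$. Put $a=v(q^k-\eta)$. Let $u=u_t(U)$ be the largest
number of pairwise orthogonal simple blocks of this type that a nondegenerate space $U$ can contain. The size of $U$ is
at most $(u+1)k$, and equality is possible only for orthogonal spaces of even dimension. The order formulas give
(see \cite{Weir} for odd $t$)
\begin{equation}\label{weir}
v(|I(U)|)=(a+v(\nu k))u+v(u!)+\theta.
\end{equation}
Here $v(\nu k)=\theta=0$ for odd $t$, while $v(\nu k)\le1$ and $0\le\theta\le2$ for $t=2$.

Call a block {\it toral} for $t$ if $t^*\mid q^{k_i}-\eta_i$. In that case $k_i=jk$ and $v(q^{k_i}-\eta_i)=a+v(j)$, and the
underlying space is an orthogonal sum of $m_ij$ simple blocks of the type of $t$.

Call an odd prime $t$ {\it thin} if $k=t-1$ and $a=1$. Thin primes occur only when $\nu=1$. Any other odd prime has $a\ge2$
or $k\le(t-1)/2$. The same primes need special treatment in Gross's description of Hall subgroups of odd order
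\cite{Gr3}.

\begin{Lemma}\label{count}
Let a $\pi$-subgroup $Y\le I$ normalize an abelian $\pi$-subgroup $A\le I$, and let $D$ be a multiple of
$2J(A)|I:Y|_\pi$. Let $t\in\pi$. Assume that $t$ is not thin, or that all primes in $\pi$ are thin. Let $U$ be the sum of
all components other than the simple blocks of the type of $t$. Then $|I(U)|_t\le D_t^c$.
\end{Lemma}

\begin{proof}
Let $Y^U$ be the group induced by $Y$ on $U$. It permutes the blocks in $U$ and preserves their types and sizes. Hence
$v(|Y^U|)\le v(J(A))+\gamma$, where
$$\gamma=\sum_{\text{simple blocks}}v(q^{k_i}-\eta_i)+\sum_{\text{blocks}}v(\nu k_i)+\sum_\mu v(\mu!).$$
The first two sums are over blocks in $U$, and $\mu$ runs over the numbers of such blocks with a given type and size.
It follows that
\begin{equation}\label{deficit}
v(|I(U)|)-\gamma\le v(D).
\end{equation}

Let $t$ be odd. We use the fact that the centralizer order $\prod_jj^{\mu_j}\mu_j!$ divides $(\sum_jj\mu_j)!$.

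Let $U'$ be the sum of the toral blocks in $U$. Their sizes are $j_ik$ with $j_i\ge2$, and $u'=\sum j_i$ equals
$u_t(U')$. We have $a+v(j)\le2aj/3$ for $j\ge2$, and $v(u'!)\le u'/2$. So these blocks contribute to $\gamma$ at most
$$\tfrac23au'+v(u'!)\le\tfrac79\bigl(au'+v(u'!)\bigr)=\tfrac79\,v(|I(U')|).$$

Let $U''$ be the sum of the other blocks, and let $\ell$ be its size. These blocks contribute at most $v(\ell!)\le3w/2$,
where $w=\lfloor\ell/t\rfloor$. If $t$ is not thin, then $v(|I(U'')|)\ge2w$. If all primes in $\pi$ are thin, then every block
is toral for one of them, and so has even size. The contribution is then at most $v((\ell/2)!)\le3w/2$ with
$w=\lfloor\ell/2t\rfloor$, and again $v(|I(U'')|)\ge2w$. Altogether $\gamma\le\frac79v(|I(U)|)$, and \eqref{deficit}
gives the claim.

Let $t=2$. Put $u=u_2(U)$ and $\kappa=a+v(\nu k)+1$. Then $\kappa\ge3$ and $\kappa/k\ge5/2$, and $\kappa/k\ge4$ if $\nu=2$.
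Use the estimate $v(\mu!)\le\mu$. A simple toral block of size $jk$, where $j\ge2$, contributes at most
$\kappa+2v(j)\le\frac56\kappa j$. Any other block of size $z$ contributes at most $2+v(\nu z)\le\frac56\kappa z/k$. Hence
$\gamma\le\frac56\kappa(u+1)$. On the other hand, \eqref{weir} gives
$$\kappa u-\log_2(u+1)\le v(|I(U)|)\le\kappa u+2.$$
By \eqref{deficit}, the claim follows if $u$ exceeds an absolute constant. If $u$ is bounded, note that $U$ has at most
$u/2$ simple toral blocks. So $\gamma\le au/2+O(1)$, while $v(|I(U)|)=au+O(1)$. Since $v(D)\ge1$, the claim follows again.
\end{proof}

\begin{Lemma}\label{half}
There is an absolute constant $c_0$ with the following property. In the situation of Lemma~\ref{count}, suppose that
$|I|_t>D_t^{c_0}$, and put $u=u_t(V)$. Then there are more than $3u/4$ simple blocks of the type of $t$. Their total size
is at least half the size of $V$. Equality is possible only if $V$ is orthogonal of even dimension and $u=1$.
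\end{Lemma}

\begin{proof}
We have $u\ge1$. By \eqref{weir}, $v(|I|)\le4au$ and $v(|I(U)|)\ge a\,u_t(U)$. So Lemma~\ref{count} gives $u_t(U)<u/4$ when
$c_0$ is large. By Witt's theorem, the number of blocks in question is $u-u_t(U)$. Finally, the size of $V$ is at most
$(u+1)k$, and $3u/4\ge(u+1)/2$ for $u\ge2$.
\end{proof}

\begin{Lemma}\label{classical}
Theorem~\ref{simple} holds if $p\notin\pi$ and $S$ is a classical group of large dimension.
\end{Lemma}

\begin{proof}
In looking for short orbits, we may replace $X_i$ by a conjugate, by a larger solvable $\pi$-group, or by a subgroup of index $\pb d$.
So we pass to a subgroup of index at most $2$, lift it to $\Gamma$, and enlarge it. Thus we assume that each $X_i$ is a
maximal solvable $\pi$-subgroup of $\Gamma$, and that $|\Omega:X_i\cap\Omega|_\pi\le d$. Put $Y_i=X_i\cap I$, and let $A_i$ be
given by Lemma~\ref{structure}.

$(1)$ {\sl $|I:Y_i|_\pi\pb d$.}

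This is clear if $\nu=2$. Let $\nu=1$ and $z=|I:Y_i\Omega|_\pi$, so that $|I:Y_i|_\pi\le dz$. We have $z\le n$, because $Y_i$
contains the scalar $\pi$-elements of $I$. If $A_i$ has a simple block, the determinant maps its group onto
$I/\Omega$, and $z=1$. So suppose that there is no simple block, and that a prime $t$ divides $z$. The monomial group shows that
$|I|_t\ge t^n(n!)_t$, whereas $|Y_i|_t\le J(A_i)(n!)_t$. Hence $2^n\le J(A_i)|I:Y_i|_\pi\pb dn$. It follows that
$n\pb d$, which proves (1).

By Lemma~\ref{structure}, we may now assume that $X_i$ normalizes $A_i$ and that
$$D=2J(A_1)J(A_2)|I:Y_1|_\pi|I:Y_2|_\pi\pb d.$$
Let $\rho$ be the set of primes $t\in\pi$ that are not thin and satisfy $|I|_t>D_t^{c_0}$.

$(2)$ {\sl There is a set $\omega\subseteq\pi$, empty or consisting of one thin prime, such that
$|I|_{\pi\setminus(\rho\cup\omega)}\pb d$.}

The primes outside $\rho$ that are not thin contribute at most $D^{c_0}$. Let $\sigma$ be the set of thin primes in $\pi$, and suppose that it is nonempty.
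Take a maximal solvable $\sigma$-subgroup of $\Gamma$ containing a $\sigma$-Hall subgroup of $Y_1$. Apply
Lemmas~\ref{structure} and~\ref{half} to it, with $\sigma$ in place of $\pi$ and with the corresponding number $D'\pb d$ in
place of $D$. Distinct thin primes have distinct types, and two types cannot each fill more than half of $V$. So
$|I|_t\le(D'_t)^{c_0}$ for all but at most one $t\in\sigma$. This proves (2).

$(3)$ {\sl We may assume that all primes in $\rho$ have the same type.}

Suppose that $t,t'\in\rho$ have different types. By Lemma~\ref{half}, the space $V$ is orthogonal, and for each $A_i$ it is the sum of two
simple blocks, one of each type. Also $u_t(V)=u_{t'}(V)=1$. Since $n$ is large, $t$ and $t'$ are odd. So $X_i$
normalizes a cyclic $\{t,t'\}$-Hall subgroup of $\Omega$ whose centralizer in $I$ is abelian. By Wielandt's theorem
\cite{Wie}, all $\{t,t'\}$-Hall subgroups of $\Omega$ are conjugate. The normalizer of one of them is therefore a solvable
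supplement containing conjugates of $X_1$ and $X_2$, and we are done.

If $\rho\ne\varnothing$, fix $t\in\rho$, let $(k,\eta)$ be its type, and put $u=u_t(V)$. Otherwise put $u=0$. A {\it frame} is a
decomposition $V=W_1\perp\dots\perp W_u\perp V_*$, together with cyclic groups $T_j\le I(W_j)$ that make the $W_j$ into
simple blocks of type $(k,\eta)$. The group $\Gamma^*$ permutes the frames, and $I$ is transitive on them by Witt's theorem.
Let $M_0$ be the stabilizer of a frame in $\Gamma^*$. It has the solvable normal subgroup
$B=\prod N_{I(W_j)}(T_j)$, and
$$(M_0\cap I)/B=\Sym(u)\times I(V_*).$$
Both factors are normal in $M_0/B$.

We check that $M_0\Omega=\Gamma^*$. This is clear if $u=0$ or if $V$ is symplectic. If $\nu=1$, then $T_1$ covers
$I/\Omega$. Let $V$ be orthogonal. If $t=2$, then $M_0$ contains a Sylow $2$-subgroup of $I$. If $t$ is odd, then $M_0$ contains a
Sylow $t$-subgroup of $\Omega$. That subgroup has a unique elementary abelian subgroup of rank $u$, which determines the
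frame. So the Frattini argument applies.

$(4)$ {\sl Each $X_i$ has an orbit of length $\pb d$ on the frames, and $|I(V_*)|_{\pi\setminus\omega}\pb d$.}

For $\rho=\varnothing$ this follows from (2). Otherwise write $V=V'\perp V''$, where $V'$ is the sum of the $u'$ simple blocks of
type $(k,\eta)$ for $A_i$, and $V''$ is the sum of the other components. Put $u''=u-u'$. Then $u''\le u'$ by
Lemma~\ref{half}. Apply Lemma~\ref{count} to all primes in $\rho$. Together with (2), this gives
$|I(V'')|_{\pi\setminus\omega}\pb d$. The second claim follows. If $u''=0$, then $X_i$ fixes a frame.

Let $u''>0$. We show that $|I(V'')|_\pi\pb d$, and for this we may assume that $\omega=\{r\}$. Put $\tau=(q^k-\eta)_t$ and
$x=r^{k/(r-1)}$. Then $\tau\ge k+1$ and $\tau^{u''}\pb d$. The size of $V''$ is at most $2u''k$, so
$|I(V'')|_r\le x^{3u''}$ by \eqref{weir}. If $k<r-1$, then $x\le k+1\le\tau$. If $k\ge r-1$, then $r\le\tau$ and
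$|I(V')|_r\ge(x/r)^{u'}$. In this case the order of the group induced by $Y_i$ on $V'$ has $r$-part at most $(r^2k^2)^{u'}$, and so
$(x/\tau^5)^{u'}\le D$. In both cases $x^{u''}\le D\tau^{5u''}\pb d$.

The group $I(V'')$ is transitive on the frames that extend the blocks of $V'$, and $X_i$ permutes these frames. So (4)
follows from Lemma~\ref{crude}.

By (4), we may assume that $X_1,X_2\le M_0$, and (1) still holds. Let $P_1$ be a Sylow subgroup of $\Sym(u)$ for the prime
$\min\pi$. Let $P_2$ be a Sylow $r$-subgroup of $I(V_*)$ if $\omega=\{r\}$, and let $P_2=1$ otherwise.

The image of $X_i$ in $\Sym(u)$ has $\pi$-index $\pb d$. By Lemma~\ref{sym}(2), the group $X_i$ has an orbit of length $\pb d$ on
the conjugates of $P_1$. If $P_2\ne1$, then $\nu=1$ and $\dim V_*\ge2$. In that case $X_i$ induces on $I(V_*)$ a group of
order dividing $2f|I(V_*)|$. By \eqref{lte} and Lemma~\ref{coprime}(2), it has an orbit of length at most
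$|I(V_*)|_{\pi\setminus\omega}^2\pb d$ on the conjugates of $P_2$.

Let $R/B=P_1\times P_2$ and $M_1=N_{M_0}(R)$. In any finite group, the derived subgroup is transitive on the Sylow
subgroups for a given prime. Hence $M_0=M_1(M_0\cap\Omega)$, and $M_1\Omega=\Gamma^*$. So the image of $M_1$ in $\Aut S$ is a close
supplement. By Lemma~\ref{sym}(3), $|M_1\cap I:R|_\pi\le|I(V_*)|_{\pi\setminus\omega}\pb d$. Now apply Lemma~\ref{close}.
\end{proof}

This completes the proof of Theorem~\ref{simple}.

\section{A quantitative conjugacy theorem}

\noindent{\itshape Proof of Theorem~\ref{main}.} We verify the hypothesis of Lemma~\ref{reduction}. Let $A=XS=X'S$ be
as in that lemma, and put $d=|A:X|_\pi|A:X'|_\pi$. Let $M$ be given by Theorem~\ref{simple} for $X$ and $X'$. The group
$S$ is transitive on $(\Aut S)/M$. So, after conjugating $X$ and $X'$ by elements of $S$, the subgroups $X\cap M$ and
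$X'\cap M$ have index $\pb d$ in $X$ and $X'$.

The group $M\cap A$ is solvable. After conjugating $X'$ by one of its elements, both intersections lie in one
$\pi$-Hall subgroup $Q$ of $M\cap A$. Then
$$|X:X\cap X'|\le|X:X\cap M|\,|Q:X'\cap M|\le|X:X\cap M|\,|A:X'\cap M|_\pi\pb d.$$
So the orbit length is at most $d^c$ if $d>1$, and at most $2^c$ if $d=1$.

Suppose that $d=1$ and $b(S)=0$. Then we may assume that $X\cap S=X'\cap S=Y$. The groups $X/Y$ and $X'/Y$ are complements to the
$\pi'$-group $N_S(Y)/Y$ in $N_A(Y)/Y$. They are conjugate by the Schur--Zassenhaus theorem, so $X$ has an orbit of length $1$.

Thus the hypothesis holds with $e=c$ and $\lambda(S)=2^{cb(S)}$. Apply Lemma~\ref{reduction} to $HN=KN$. The
conjugating element can be taken in $N$, and this gives the second assertion. The first is the case $N=G$. \qed\medskip

\noindent{\itshape Proof of Corollaries~\ref{odd} and~\ref{hall}.} Groups of odd order are solvable by the Feit--Thompson
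theorem. If $2\notin\pi$, then $b$ vanishes on all finite groups by \cite{Gr2}. So Corollary~\ref{odd} follows from
Theorem~\ref{main} applied to $\langle H,K\rangle$. Corollary~\ref{hall} is the case of Theorem~\ref{main} in which both
$\pi$-indices equal $1$. \qed\medskip

\noindent{\itshape Proof of Theorem~\ref{exist}.} We first show that every nonabelian simple group $S$ has a solvable
supplement $M_S$ in $\Aut S$ with
$$|S:M_S\cap S|_\pi\le\bigl(2^{b(S)}\delta(S)\bigr)^c.$$
Let $Y\le S$ be a solvable $\pi$-subgroup of $\pi$-index $\delta(S)$. If $2^{b(S)}\delta(S)>1$, apply
Theorem~\ref{simple} with $X_1=X_2=Y$. Otherwise $Y$ is a Hall subgroup whose class is invariant under $\Aut S$. In that
case let $M_S/Y$ be a minimal supplement to $N_S(Y)/Y$ in $N_{\Aut S}(Y)/Y$.

Next we construct, by induction on $|N|$, a supplement $M$ to $N$ in $G$ such that $M\cap N$ is solvable and
$|G:M|_\pi\le(2^{b(N)}\Delta(N))^c$. Let $L\le N$ be a minimal normal subgroup of $G$, and let $M_1/L$ be such a supplement
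to $N/L$. If $L$ is abelian, take $M=M_1$. If $L=S^n$, let $M$ be the preimage in $M_1$ of $M_S\wr\Sym(n)$ under the homomorphism
$G\to(\Aut S)\wr\Sym(n)$. Then $M_1=ML$ and $M\cap L=(M_S\cap S)^n$, so $M$ is as required.

Let $K$ be a $\pi$-Hall subgroup of the solvable group $M\cap N$. Then $|N:K|_\pi=|G:M|_\pi$, and the Frattini argument in
$M$ gives $G=N\,N_G(K)$. Taking $N=G$ gives the upper bound for $\delta(G)$. Finally, the index of a subgroup of $G$ is the
product of the indices of its projections to the factors of a composition series. Hence $\Delta(G)\le\delta(G)$. \qed

\end{document}
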